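\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\numberwithin{equation}{section}

\title[A Short Proof of Witt's Extension Theorem]{A Short Proof of Witt's Extension Theorem over Semiperfect Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
First proved Witt's Extension Theorem for quadratic spaces over semiperfect rings with an arbitrary form parameter. We give a short proof of his theorem in its general, relative form. The proof rests on inverting one $2\times2$ matrix with the help of a local endomorphism ring. It needs no structure theory of unitary rings and treats all residue rings alike.

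A separate argument recovers First's factorization of the extension into quasi-reflections, with two of its hypotheses removed. One of these concerns the residue ring $\F_2\times\F_2$, and its removal answers a question of First.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this note is the following classical result.

\begin{thm}[Witt]
In a nondegenerate quadratic space over a field of characteristic different from $2$, any isometry between two subspaces is the restriction of a product of reflections.
\end{thm}

Versions over commutative local and semilocal rings are due to Kneser \cite{Kneser} and Knebusch \cite{Knebusch}. For the quadratic forms of Bak \cite{Bak} and C.~T.~C.~Wall \cite{CWall} over noncommutative semilocal rings, Reiter \cite{Reiter} obtained an extension theorem under additional hypotheses on the spaces. Keller \cite{Keller} showed that some such hypotheses are needed. First \cite{First} then proved that none are needed when the ring is \emph{semiperfect}.

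First's proof, the only one we know in this generality, begins by constructing the extension as a product of \emph{quasi-reflections}. It puts the simple factors of $A/\Jac(A)$ in a standard form, transfers to their corner rings, and invokes Reiter's case analysis there. This requires several side conditions, which must be maintained through an induction, and which are removed afterwards by enlarging the space twice.

\medskip

We proceed in the opposite order, and prove the following for a quadratic space $(P,[\beta])$ over a semiperfect ring.
\begin{enumerate}
\item[(1)] The extension theorem \cite[Th.~4.8]{First} holds (Theorem~\ref{TH:Witt}). In particular, if $(P,[\beta])$ is unimodular, then all isometries between summands of $P$ extend to $P$ (Corollary~\ref{CR:extension}).
\item[(2)] The factorization into quasi-reflections \cite[Th.~4.5]{First} holds, even without conditions (1c) and (2c) of that theorem (Theorem~\ref{TH:factor}). Whether (2c) is needed was asked in \cite[Rm.~4.13]{First}.
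\end{enumerate}
The whole proof of (1) consists of Lemmas~\ref{LM:isometry}, \ref{LM:matrix} and~\ref{LM:local} and a short induction. Nothing from \cite{First} or \cite{Reiter} is used in it, or in the proof of (2). We do not revisit the other topic of \cite{First}, the description of the group generated by reflections in terms of Dickson invariants.

Here is the idea. Let $x,y$ be two isometric embeddings of an indecomposable module in $P$, and let $h$ be the hermitian form of $\beta$. Whenever a matrix of the shape
\[
\begin{pmatrix} h(x-y,x)&-h(y,w)\\ h(w,x)&\beta(w,w)\end{pmatrix}
\]
is invertible, it defines an isometry of $P$ carrying $x$ to $y$. If the upper left entry is invertible, no $w$ is needed. If it is not, then by locality it suffices to make the two \emph{off-diagonal} entries invertible, and this is a linear problem. The value $\beta(w,w)$, which causes the exceptional cases in the earlier proofs, plays no role.

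\medskip

Several ingredients are borrowed. Describing an isometry by an invertible sesquilinear form, and factoring it by making that form triangular, goes back to G.~E.~Wall \cite{GWall} in the case of division rings; see also \cite[Ch.~11]{Taylor} and \cite[\S\S1--2]{MP}. The isometries given by the matrix above generalize Eichler's transformations. The induction, in which an auxiliary submodule $V$ shrinks, is that of Kneser, Reiter and First. Over fields, there are well-known proofs that avoid reflections by choosing a common complement to two subspaces (see \cite[\S3]{SW}), and our choice of $w$ is a relative of that device. What we add is the use of the matrix above on indecomposable summands that need not be self-dual; see Remark~\ref{RM:comparison}.

\medskip

Section~\ref{SEC:prelim} fixes notation, and section~\ref{SEC:refl} defines the isometries we use. The extension theorem is proved in section~\ref{SEC:Witt}. Section~\ref{SEC:factor}, on which nothing before it depends, deals with quasi-reflections.

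\section{Preliminaries}\label{SEC:prelim}

This section sets up a matrix notation for forms and lists the facts we need about semiperfect rings.

\subsection{Quadratic Forms}

Throughout, $(A,\sigma,u,\Lambda)$ is a \emph{unitary ring}. Thus $\sigma$ is an anti-automorphism of the ring $A$, and $u\in A^\times$ satisfies $u^\sigma u=1$ and $a^{\sigma\sigma}=uau^{-1}$. Moreover, $\Lambda$ is an additive subgroup of $A$ such that
\[
a-a^\sigma u\in\Lambda,\qquad a^\sigma\lambda a\in\Lambda,\qquad \lambda^\sigma u=-\lambda\qquad(a\in A,\ \lambda\in\Lambda).
\]
We write $\calP(A)$ for the category of finitely generated projective right $A$-modules.

For $X\in\calP(A)$, let $X^*$ consist of the additive maps $f:X\to A$ with $f(xa)=a^\sigma f(x)$. It is a right module via $(fa)(x)=f(x)a$. We have $(eA)^*\cong e^\sigma A$ for an idempotent $e$, and $*$ is a duality on $\calP(A)$, with natural isomorphism $\omega:X\to X^{**}$ given by $(\omega x)(f)=f(x)^\sigma u$.

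A biadditive map $b:X\times Y\to A$ with $b(xa,ya')=a^\sigma b(x,y)a'$ is called a \emph{pairing}, or a \emph{form} if $X=Y$. \emph{We identify $b$ with the homomorphism $Y\to X^*$, $y\mapsto b(-,y)$.} In particular, it makes sense to say that $b$ is invertible. For homomorphisms $f:X'\to X$ and $g:Y'\to Y$, put
\[
b(f,g)=f^*bg:Y'\to X'^*.
\]
Define a pairing on $Y\times X$ by $b^\dagger(y,x)=b(x,y)^\sigma u$. Then $b^{\dagger\dagger}=b$ and $b(f,g)^\dagger=b^\dagger(g,f)$. Since $b^\dagger=b^*\omega$, the pairing $b^\dagger$ is invertible if $b$ is. A form on $X_1\oplus X_2$ is a matrix with entries $b_{jk}:X_k\to X_j^*$.

For forms $b,b'$ on $X$, write $b\equiv b'$ if $\delta=b-b'$ satisfies $\delta^\dagger=-\delta$ and $\delta(x,x)\in\Lambda$ for all $x\in X$. The class of $b$ is denoted $[b]$. The following rules are immediate from the definition.
\begin{enumerate}
\item[(F1)] Always $b\equiv b^\dagger$. If $b\equiv b'$, then $b+b^\dagger=b'+b'^\dagger$ and $b(f,f)\equiv b'(f,f)$.
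\item[(F2)] On $X_1\oplus X_2$, we have $b\equiv b'$ if and only if $b_{11}\equiv b'_{11}$, $b_{22}\equiv b'_{22}$ and $b_{12}+b_{21}^\dagger=b'_{12}+(b'_{21})^\dagger$.
\end{enumerate}

A \emph{quadratic space} is a pair $(P,[\beta])$, where $P\in\calP(A)$ and $\beta$ is a form on $P$. Its hermitian form is $h=\beta+\beta^\dagger$, and the space is \emph{unimodular} if $h$ is invertible. An \emph{isometry} $(P',[\beta'])\to(P,[\beta])$ is an isomorphism $\vphi$ with $\beta(\vphi,\vphi)\equiv\beta'$. The isometries of $(P,[\beta])$ onto itself form the group $O(P,[\beta])$. For $f,g:X\to P$, rule (F1) gives $\beta(f,g)\equiv\beta(f,g)^\dagger$, and hence
\begin{equation}\label{EQ:polar}
\beta(f-g,f-g)\equiv\beta(f,f)-h(g,f)+\beta(g,g).
\end{equation}

\subsection{Semiperfect Rings}\label{SS:semiperfect}

The ring $A$ is \emph{semiperfect} if $A/\Jac(A)$ is semisimple and idempotents lift modulo $\Jac(A)$. We use the following textbook properties of such rings \cite[\S\S2.7--2.9]{Rowen}.
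\begin{enumerate}
\item[(S1)] Each module in $\calP(A)$ is a finite direct sum of modules with local endomorphism rings.
\item[(S2)] These summands are unique up to isomorphism and order. Each is isomorphic to $eA$ for an idempotent $e$ whose image in $A/\Jac(A)$ is primitive.
\end{enumerate}
Only (S1) is needed for the extension theorem.

\section{Generalized Reflections}\label{SEC:refl}

From now on, fix a quadratic space $(P,[\beta])$. Let $M\in\calP(A)$, let $z:M\to P$ be a homomorphism, and let $c$ be an \emph{invertible} form on $M$ with $c\equiv\beta(z,z)$. We call
\[
s_{z,c}=1-z\,c^{-1}h(z,1):P\to P
\]
an \emph{$M$-reflection}. It is said to be \emph{in} a submodule $V\subseteq P$ if $z(M)\subseteq V$. If $g:M'\to M$ is an isomorphism, then $s_{zg,c(g,g)}=s_{z,c}$, so only the isomorphism class of $M$ matters.

\begin{lem}\label{LM:isometry}
The map $s_{z,c}$ lies in $O(P,[\beta])$, and its inverse is $s_{z,c^\dagger}$.
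\end{lem}

\begin{proof}
Put $m=c^{-1}h(z,1)$, so that $s_{z,c}=1-zm$. Then $h(zm,1)=m^*cm\equiv\beta(zm,zm)$, and \eqref{EQ:polar} gives $\beta(1-zm,1-zm)\equiv\beta$. Next, $h(z,z)=c+c^\dagger$ by (F1), so
\[
s_{z,c^\dagger}s_{z,c}=1-z\big[c^{-1}+(c^\dagger)^{-1}-(c^\dagger)^{-1}(c+c^\dagger)c^{-1}\big]h(z,1)=1.
\]
The same holds with $c$ and $c^\dagger$ exchanged.
\end{proof}

It follows that a product $\vphi$ of such reflections in $V$ satisfies
\begin{equation}\label{EQ:inV}
(\vphi-1)P\subseteq V\qquad\text{and}\qquad\vphi V=V.
\end{equation}

\begin{remark}
Let $M=eA$ for an idempotent $e$. Then $z$ amounts to the vector $z(e)\in Pe$, and $c$ amounts to the element $c(e,e)\in\beta(z(e),z(e))+e^\sigma\Lambda e$. The $eA$-reflections are therefore exactly the $e$-reflections of \cite[\S3]{First}. As there, we call them \emph{quasi-reflections} when $e$ is not specified.
\end{remark}

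\section{Witt's Extension Theorem}\label{SEC:Witt}

We first move one indecomposable summand into place, and then induct on the number of summands.

\subsection{General Setting}

Let $Q\in\calP(A)$ and let $V$ be a submodule of $P$. A pair of homomorphisms $x,y:Q\to P$ is called \emph{$V$-admissible} if
\begin{enumerate}
\item[(a)] $\beta(x,x)\equiv\beta(y,y)$,
\item[(b)] $(x-y)Q\subseteq V$, and
\item[(c)] each of $h(x,1),h(y,1):P\to Q^*$ maps $V$ onto $Q^*$.
\end{enumerate}

\subsection{Lemmas}

\begin{lem}\label{LM:matrix}
Let $x,y:Q\to P$ satisfy {\rm(a)}, and let $w:L\to P$ be any homomorphism with $L\in\calP(A)$. Put $d=x-y$ and
\[
z=(d,w):Q\oplus L\to P,\qquad
c=\begin{pmatrix}h(d,x)&-h(y,w)\\ h(w,x)&\beta(w,w)\end{pmatrix}.
\]
Then $c\equiv\beta(z,z)$. If $c$ is invertible, then $s_{z,c}\,x=y$.
\end{lem}

\begin{proof}
By (a) and \eqref{EQ:polar}, applied to $y=x-d$, we have $h(d,x)\equiv\beta(d,d)$. Also, $c_{12}+c_{21}^\dagger=-h(y,w)+h(x,w)=h(d,w)$. So $c\equiv\beta(z,z)$ by (F2). The first column of $c$ is $h(z,x)$. Hence $c^{-1}h(z,x)=\binom10$ when $c$ is invertible, and $s_{z,c}\,x=x-d=y$.
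\end{proof}

\begin{lem}\label{LM:local}
Let $x,y:N\to P$ be $V$-admissible, where $\End_A(N)$ is local. Then $sx=y$ for some $N$-reflection or $(N\oplus N^*)$-reflection $s$ in $V$.
\end{lem}

\begin{proof}
Put $a=h(x-y,x):N\to N^*$. If $a$ is invertible, apply Lemma~\ref{LM:matrix} with $L=0$. Suppose that it is not.

The ring $E=\End_A(N^*)\cong\End_A(N)^{\mathrm{op}}$ is local. By (c) and the projectivity of $N^*$, there are $w_1,w_2:N^*\to V$ with $h(x,w_1)=h(y,w_2)=1_E$. For some $w\in\{w_1,w_2,w_1+w_2\}$, both $h(x,w)$ and $h(y,w)$ are units of $E$: if $w_1$ and $w_2$ both fail, then $h(y,w_1)$ and $h(x,w_2)$ lie in $\Jac(E)$, so $w_1+w_2$ works.

Form the matrix $c$ of Lemma~\ref{LM:matrix} with this $w$. Its entry $h(w,x)=h(x,w)^\dagger$ is invertible. Using this entry to clear $a$ by a row operation, we see that $c$ is invertible provided that
\[
h(y,w)+a\,h(w,x)^{-1}\beta(w,w)
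\]
is a unit of $E$. The first term is a unit. The second is not, since otherwise $a$ would be a split epimorphism from the indecomposable module $N$ onto $N^*\neq0$, hence invertible. As $E$ is local, the sum is a unit, and Lemma~\ref{LM:matrix} applies. The resulting reflection is in $V$ by (b) and the choice of $w$.
\end{proof}

\subsection{The Extension Theorem}

The next statement contains \cite[Th.~4.8]{First}, where $V$ is assumed to be a summand.\footnote{We follow the numbering of the arXiv version of \cite{First}. In condition (1b) of Theorem~4.8 there, ``$x\in V$'' is a misprint for ``$x\in Q$''.}

\begin{thm}\label{TH:Witt}
Assume that $A$ is semiperfect. Let $Q,S$ be summands of $P$, let $V$ be a submodule of $P$, and let $\psi:(Q,[\beta|_Q])\to(S,[\beta|_S])$ be an isometry. Suppose that
\begin{enumerate}
\item[(1a)] every linear functional on $Q$, and every one on $S$, is the restriction of $h(v,-)$ for some $v\in V$;
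\item[(1b)] $\psi q-q\in V$ for all $q\in Q$.
\end{enumerate}
Then $\psi$ is the restriction of some $\vphi\in O(P,[\beta])$ with $(\vphi-1)P\subseteq V$.

More precisely, write $Q=N_1\oplus\dots\oplus N_n$ as in {\rm(S1)}. Then one can take $\vphi=s_n\cdots s_1$, where $s_j$ is an $N_j$-reflection or an $(N_j\oplus N_j^*)$-reflection in $V$.
\end{thm}

\begin{proof}
Since $h(q,v)=h(v,q)^\sigma u$, the hypotheses say that the inclusion $Q\to P$ and $\psi$ form a $V$-admissible pair. In view of \eqref{EQ:inV}, it is enough to show that every $V$-admissible pair $x,y:Q\to P$ satisfies $\vphi x=y$ for a product $\vphi$ of the stated kind. We induct on $n$, the case $n=0$ being trivial.

Write $Q=Q'\oplus N_n$, and accordingly $x=(x',x'')$ and $y=(y',y'')$. The pair $x',y'$ is $V$-admissible, so $\vphi'x'=y'$ for a suitable $\vphi'=s_{n-1}\cdots s_1$. By \eqref{EQ:inV}, the pair $\vphi'x,y$ is again $V$-admissible. Replacing $x$ by $\vphi'x$, we may assume that $x'=y'$.

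Let $V_0=V\cap\ker h(x',1)$. We check that $x'',y''$ is $V_0$-admissible. Condition (a) is inherited. It also gives $h(x,x)=h(y,y)$, so
\[
h(x',x''-y'')=h(x',x'')-h(y',y'')=0,
\]
which yields (b). For (c), let $f\in N_n^*$. Some $v\in V$ is sent by $h(x,1)$ to $(0,f)\in Q'^*\oplus N_n^*$. This $v$ lies in $V_0$, and $h(x'',1)$ sends it to $f$. The same applies to $y''$, because $y'=x'$.

Lemma~\ref{LM:local} now gives a reflection $s_n=s_{z,c}$ in $V_0$ with $s_nx''=y''$. Since $h(z,x')=h(x',z)^\dagger=0$, we also have $s_nx'=x'=y'$.
\end{proof}

\begin{cor}\label{CR:extension}
Assume that $A$ is semiperfect, and let $Q,S$ be summands of $P$. If $[\beta]$ or $[\beta|_Q]$ is unimodular, then every isometry $(Q,[\beta|_Q])\to(S,[\beta|_S])$ extends to an element of $O(P,[\beta])$.
\end{cor}

\begin{proof}
Use $V=P$. If $[\beta]$ is unimodular, (1a) holds because functionals on a summand extend to $P$. If $[\beta|_Q]$ is unimodular, then so is $[\beta|_S]$, and the vectors required in (1a) can be found in $Q$ and $S$ themselves.
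\end{proof}

\begin{cor}\label{CR:cancel}
Over a semiperfect unitary ring, let $U,X_1,X_2$ be quadratic spaces with $U$ unimodular. If $U\perp X_1\cong U\perp X_2$, then $X_1\cong X_2$.
\end{cor}

\begin{proof}
Identify the two sums. By Corollary~\ref{CR:extension}, an isometry of the sum takes the first copy of $U$ onto the second. It then matches their orthogonal complements, which are $X_1$ and $X_2$.
\end{proof}

\begin{remark}\label{RM:comparison}
(i) Reiter and First move $x$ to $y$ by two successive quasi-reflections \cite[Lm.~3.5(ii)]{First}. They need a vector $w$ and an \emph{invertible} $\gamma\equiv\beta(w,w)$ such that $h(x-y,x)+h(y,w)\gamma^{-1}h(w,x)$ is invertible as well. In our terms, they invert the matrix of Lemma~\ref{LM:matrix} by pivoting on its lower right entry. Such a $w$ need not exist, and this is the source of their side conditions. Lemma~\ref{LM:local} pivots on the lower left entry instead.

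(ii) We used semiperfectness only to decompose $Q$. Hence Theorem~\ref{TH:Witt} is valid over an arbitrary unitary ring, as long as $Q$ is a finite direct sum of modules with local endomorphism rings.
\end{remark}

\section{Generation by Quasi-Reflections}\label{SEC:factor}

In this section $A$ is semiperfect. We refine Theorem~\ref{TH:Witt} by factoring each $s_j$ separately, so that no extra condition has to be carried through the induction.

\subsection{Factoring a Reflection}

The first lemma is G.~E.~Wall's factorization rule, written over a ring.

\begin{lem}\label{LM:split}
\begin{enumerate}
\item[(i)] We have $s_{z_1,c_1}s_{z_2,c_2}=s_{(z_1,z_2),c}$, where $c=\left(\begin{smallmatrix}c_1&h(z_1,z_2)\\0&c_2\end{smallmatrix}\right)$.
\item[(ii)] Let $s_{z,c}$ be an $M$-reflection in $V$, and let $p:L\to M$ be such that $c(p,p)$ is invertible. Then $M\cong L\oplus M'$ and $s_{z,c}=s_{zp,c(p,p)}\,s'$, where $s'$ is an $M'$-reflection in $V$.
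\end{enumerate}
\end{lem}

\begin{proof}
(i) The form $c$ is congruent to $\beta((z_1,z_2),(z_1,z_2))$ by (F2). Its inverse is $\left(\begin{smallmatrix}c_1^{-1}&-c_1^{-1}h(z_1,z_2)c_2^{-1}\\0&c_2^{-1}\end{smallmatrix}\right)$, and expanding both sides gives the identity.

(ii) The map $c^\dagger(p,1):M\to L^*$ composes with $p$ to the isomorphism $c(p,p)^\dagger$. Thus $p$ is injective and $M=pL\oplus M'$, where $M'=\ker c^\dagger(p,1)$. In this decomposition $c_{21}=0$. So $c_{22}$ is invertible, and (F2) shows that $c$ has the shape in (i).
\end{proof}

The next argument adapts the classical treatment of alternating Wall forms over fields; compare \cite[\S2]{MP}.

\begin{prp}\label{PR:factor}
Let $N\in\calP(A)$ be indecomposable, and put $E=\End_A(N)$ and $D=E/\Jac(E)$. Suppose that there is an $N$-reflection $r=s_{v,g}$ in $V$. If $D\cong\F_2$, suppose also that $h(v,v')$ is non-invertible for all $v':N\to V$. Then every $(N\oplus N)$-reflection $s_{z,c}$ in $V$ is a product of at most four $N$-reflections in $V$.
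\end{prp}

\begin{proof}
For a form $b$ on $N$, let $\langle b\rangle\in D$ be the class of $g^{-1}b\in E$. Then $b$ is invertible if and only if $\langle b\rangle\ne0$. Likewise, a form $(b_{jk})$ on $N\oplus N$ is invertible if and only if the matrix $(\langle b_{jk}\rangle)$ is. For $m,m'\in\Hom_A(N,N\oplus N)=E^2$, put
\[
C(m,m')=\langle c(m,m')\rangle,\qquad \ell(m)=\langle h(v,zm)\rangle .
\]
These descend to $D^2$. There $\ell$ is linear, and $C$ is nondegenerate and sesquilinear for the anti-automorphism induced by $t\mapsto g^{-1}t^*g$. If $C(m,m)\ne0$ for some $m$, then $s_{z,c}$ is a product of two $N$-reflections in $V$, by Lemma~\ref{LM:split}(ii) and (S2). So assume that $C(m,m)=0$ for all $m$.

Choose a basis $m_1,m_2$ of $D^2$ with $\ell(m_1)=0$ and $\ell(m_2)\ne-1$. This is possible by rescaling $m_2$ if $D\not\cong\F_2$, and if $D\cong\F_2$, then $\ell=0$ by assumption. Nondegeneracy gives $C(m_2,m_1)\neq0$, and we rescale $m_1$ so that $C(m_2,m_1)=-1$. Lift $m_1,m_2$ to $E^2$.

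By Lemma~\ref{LM:split}(i), $rs_{z,c}$ is an $N^3$-reflection in $V$, with form $c'=\left(\begin{smallmatrix}g&h(v,z)\\0&c\end{smallmatrix}\right)$. For $p_j=\binom{1}{m_j}:N\to N^3$ we have $\langle c'(p_j,p_k)\rangle=1+\ell(m_k)+C(m_j,m_k)$. These four values form the invertible matrix
\[
\begin{pmatrix}1&*\\0&1+\ell(m_2)\end{pmatrix}.
\]
Apply Lemma~\ref{LM:split}(ii) with $p=(p_1,p_2)$, and then apply it to the first factor, using that $c'(p_1,p_1)$ is invertible. By (S2), this writes $rs_{z,c}$ as a product of three $N$-reflections in $V$. The fourth factor is $r^{-1}=s_{v,g^\dagger}$.
\end{proof}

\subsection{Generation by Quasi-Reflections}

To state the result in the terms of \cite{First}, write $A/\Jac(A)=\prod_iA_i$, where the $A_i$ are the minimal nonzero $\sigma$-stable ideals. Let $\Lambda_i$ be the image of $\Lambda$ in $A_i$. Let $(P_i,[\beta_i])$ be the induced quadratic space on $P_i=P\otimes_AA_i$, with hermitian form $h_i$. The images of $Q$ and $V$ in $P_i$ are denoted $Q_i$ and $V_i$, and $V_i^\perp$ is the orthogonal of $V_i$ under $h_i$.

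The factor $A_i$ is \emph{split-orthogonal} if $A_i\cong\mathrm{M}_k(K)$ for a field $K$, the map $\sigma$ fixes the center $K$ pointwise, and $\Lambda_i$ is a $K$-subspace of dimension $k(k-1)/2$.

\begin{lem}\label{LM:orth}
Let $\veps$ be a primitive idempotent of a factor $A_i$ that is a simple ring, and suppose that $\veps^\sigma\Lambda_i\veps=0$. Then:
\begin{enumerate}
\item[(i)] $A_i$ is split-orthogonal, with center isomorphic to $\veps A_i\veps$.
\item[(ii)] If $W\subseteq P_i$ is a submodule with $[\beta_i|_W]\ne[0]$, then $\beta_i(v,v)\neq0$ for some $v\in W\veps$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every $b\in\veps^\sigma A_i\veps$ satisfies $b-b^\sigma u\in\veps^\sigma\Lambda_i\veps=0$. Fix such a $b\neq0$, and let $K$ be the division ring $\veps A_i\veps$. For $a,a'\in K$ we get $ba=(ba)^\sigma u=a^\sigma b$, and therefore $baa'=a'^\sigma a^\sigma b=ba'a$. So $K$ is a field and $A_i\cong\mathrm{M}_k(K)$ for some $k$. For central $t\in A_i$, taking $a=t\veps$ gives $tb=t^\sigma b$, so $t^\sigma=t$.

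Write $1=\veps_1+\dots+\veps_k$ with orthogonal idempotents conjugate to $\veps$. The components $\lambda_{jl}=\veps_j^\sigma\lambda\veps_l$ of any $\lambda\in\Lambda_i$ satisfy $\lambda_{jj}=0$ and $\lambda_{lj}=-\lambda_{jl}^\sigma u$. Hence $a\mapsto a-a^\sigma u$ is a $K$-linear bijection from $\bigoplus_{j<l}\veps_j^\sigma A_i\veps_l$ onto $\Lambda_i$. Each of these $k(k-1)/2$ summands is one-dimensional.

(ii) Suppose that $\beta_i(v,v)=0$ for all $v\in W\veps$. Then \eqref{EQ:polar} gives $h_i(v,v')\in\veps^\sigma\Lambda_i\veps=0$ for all $v,v'\in W\veps$. Since $A_i\veps A_i=A_i$, the set $W\veps$ generates $W$. So $h_i$ vanishes on $W$, and $\beta_i(w,w)\in\Lambda_i$ for all $w\in W$. This means that $[\beta_i|_W]=[0]$.
\end{proof}

\begin{thm}\label{TH:factor}
In the situation of Theorem~\ref{TH:Witt}, assume the following for every split-orthogonal factor $A_i$ with $Q_i\ne0$:
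\begin{enumerate}
\item[(2a)] $[\beta_i|_{V_i}]\ne[0]$;
\item[(2b)] if the center of $A_i$ is $\F_2$, then $[\beta_i|_{V_i\cap V_i^\perp}]\ne[0]$.
\end{enumerate}
Then $\psi$ extends to a product of at most $4n$ quasi-reflections in $V$, where $n$ is the number of indecomposable summands of $Q$.
\end{thm}

\begin{proof}
We factor each $s_j$ of Theorem~\ref{TH:Witt}. Put $N=N_j$, and identify $N$ with $eA$ as in (S2). An $N$-reflection is a quasi-reflection. So is an $(N\oplus N^*)$-reflection when $N\not\cong N^*$, because then $N\oplus N^*$ is isomorphic to a summand of $A_A$ by (S2). It remains to verify the hypothesis of Proposition~\ref{PR:factor} when $N\cong N^*$.

Let $\veps$ be the image of $e$ in $A/\Jac(A)$. Since $eA\cong e^\sigma A$, the idempotents $\veps$ and $\veps^\sigma$ lie in the same simple component of $A/\Jac(A)$. That component is thus one of the $A_i$. We have $Q_i\neq0$, and the division ring $D$ of Proposition~\ref{PR:factor} is $\veps A_i\veps$. Homomorphisms $N\to V$ correspond to elements of $Ve$, and forms on $N$ correspond to elements of $e^\sigma Ae$. By Nakayama's Lemma, such a form is invertible if and only if its image in $A_i$ is nonzero.

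If $\veps^\sigma\Lambda_i\veps\ne0$, take $v=0$ and any $g\in e^\sigma\Lambda e$ with nonzero image in $A_i$. Otherwise, $A_i$ is split-orthogonal with center $D$, by Lemma~\ref{LM:orth}(i). Put $W=V_i\cap V_i^\perp$ if $D\cong\F_2$, and $W=V_i$ if not. By (2a), (2b) and Lemma~\ref{LM:orth}(ii), there is $\bar v\in W\veps$ with $\beta_i(\bar v,\bar v)\neq0$. Lift it to $v\in Ve$ and take $g=\beta(v,v)$. In both cases $s_{v,g}$ is an $N$-reflection in $V$. If $D\cong\F_2$, then $h(v,v')$ maps to $0$ in $A_i$ for all $v'\in Ve$, as required.
\end{proof}

\begin{cor}\label{CR:generation}
Let $(P,[\beta])$ be unimodular, and suppose that no split-orthogonal factor $A_i$ with $P_i\ne0$ has center $\F_2$. Then the quasi-reflections generate $O(P,[\beta])$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{TH:factor} with $Q=S=V=P$. Each $[\beta_i]$ is unimodular, hence nonzero when $P_i\neq0$. This gives (2a), and (2b) is vacuous.
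\end{proof}

\begin{remark}
Besides (1a), (1b), (2a) and (2b), Theorem~4.5 of \cite{First} assumes that $Q\cong Q^*$ and $S\cong S^*$ (condition (1c)), and it restricts $V$ at the factors $A_i\cong\mathrm{M}_k(\F_2\times\F_2)$ (condition (2c)). Theorem~\ref{TH:factor} shows that both assumptions are unnecessary. Accordingly, Corollary~\ref{CR:generation} is \cite[Cr.~4.11]{First} without its second hypothesis. Condition (2b) cannot be dropped, because of the well-known four-dimensional exception over $\F_2$ \cite[Ch.~11]{Taylor}.
\end{remark}

\end{document}
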